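\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\spn}{\operatorname{span}}

\title{Atoms and cohomology classes of electroid varieties}
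\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Zariski closure of the space of planar electrical networks is a Lagrangian Grassmannian, stratified by electroid varieties indexed by perfect matchings. We determine the cohomology classes of these varieties. Each class is a multiplicity-free sum of specialized Schubert polynomials, indexed by atoms that are built from two blocks. It is also the image of a sum of affine Stanley symmetric functions, which gives the electrical counterpart of a theorem of Knutson, Lam and Speyer on positroid varieties. We prove a Monk rule and a positive formula for the degree, and show that the same functions compute the classes of the strata attached to the planar Ising model.
\end{abstract}

\maketitle

\section{Introduction}

The Grassmannian is stratified by positroid varieties, which are defined by the ranks of cyclically consecutive sets of columns. Knutson, Lam and Speyer~\cite{KLS} proved that the cohomology class of a positroid variety is the image of an affine Stanley symmetric function. Their theorem converts enumerative questions about these varieties into questions about reduced words in the affine symmetric group.

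There is a parallel theory for planar electrical networks. Lam~\cite{Lam18} embedded the space of networks with $n$ boundary nodes in a linear slice $\mX$ of a Grassmannian. This slice was later identified with the Lagrangian Grassmannian $\LG(n-1,2n-2)$~\cite{BGKT,CGS}. The positroid strata cut $\mX$ into pieces indexed by the perfect matchings $\tau$ of $2n$ points, whose closures are the \emph{electroid varieties} $X_\tau$. Lam carried much of the combinatorics of positroids over to this setting, and Gao, Lam and Xu~\cite{GLX} studied the coordinate ring of $\mX$. The counterpart of the theorem of~\cite{KLS} has been missing: we know of no earlier formula for the classes $[X_\tau]$. They cannot be obtained by restricting positroid classes, because the codimension of $X_\tau$ in $\mX$ is only half that of the positroid variety that defines it. In this paper we compute them for all $\tau$.

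Our approach comes from the work of Chou and Hamaker on $\mu$--involutions~\cite{CH}. They consider orbits in the flag variety for a group assembled from diagonal blocks and a unipotent radical. By a theorem of Brion~\cite{Brion}, the class of an orbit closure is, up to a scalar, a sum of Schubert classes indexed by permutations called \emph{atoms}. Chou and Hamaker show that an inverse atom is a concatenation of one word for each block, and use this to apply Monk's rule to the whole sum. We realize electroid varieties as general fibers in a family of orbit closures for another group of this shape. It has two blocks, which are dual to each other.

Our first main result is the resulting block formula. Let $\mS$ be the tautological bundle of $\LG(n-1,2n-2)$, and let $y_1,\dots,y_n$ be the Chern roots of $\mS^*\oplus\CC$.

\begin{thm}[= Theorem~\ref{t:block}]\label{t:main-1}
For every matching $\tau$,
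\[
[X_\tau]=\sum \fS_{a_1\dots a_nb_1\dots b_n}(y_1,\dots,y_n,-y_1,\dots,-y_n).
\]
The sum is over all orderings $(a_1<b_1),\dots,(a_n<b_n)$ of the chords of $\tau$ that have no indices $k<l$ with both $a_k>a_l$ and $b_k>b_l$.
\end{thm}

This formula depends on where the circle of $2n$ points is cut. Our second result does not. Let $\tau_0$ be the matching in which all chords cross. The \emph{affine atoms} $\tilde\mA(\tau)$ are the shortest affine permutations that carry $\tau$ to $\tau_0$. Define
\[
\tilde F_\tau=\sum_{w\in\tilde\mA(\tau)}\tilde F_w,
\]
where $\tilde F_w$ is the affine Stanley symmetric function. Let $\bar F_\tau$ be obtained from $\tilde F_\tau$ by setting the power sums $p_k$ with $k\ge 2n$ to zero.

\begin{thm}[= Theorem~\ref{t:affine}]\label{t:main-2}
The function $\bar F_\tau$ is a linear combination $\sum_\lambda a_\lambda(\tau)Q_\lambda$ of Schur $Q$--functions, and the Schubert expansion of the electroid class is
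\[
[X_\tau]=\sum_{\lambda_1\le n-1}a_\lambda(\tau)\,\sigma_\lambda .
\]
\end{thm}

In particular these coefficients are nonnegative integers. Corollary~\ref{c:pfaffian} expresses them through counts of factorizations. That expression has signs, and we do not obtain a cancellation-free rule for them. For the degree we do have such a rule.

\begin{thm}[= Theorem~\ref{t:monk}]\label{t:main-3}
Write $\tau\to\rho$ if $\rho$ has exactly one crossing fewer than $\tau$ and arises by replacing chords $\{a,c\},\{b,d\}$, where $a<b<c<d$, with $\{a,b\},\{c,d\}$. Then
\[
\sigma_1\cdot[X_\tau]=\sum_{\tau\to\rho}[X_\rho].
\]
The degree of $X_\tau$ is the number of chains $\tau\to\cdots\to\rho$ with $\rho$ noncrossing.
\end{thm}

The same matchings index strata in the orthogonal Grassmannian, which arise in scattering amplitudes~\cite{HW} and in the planar Ising model~\cite{GP}. Theorem~\ref{t:ising} shows that $\bar F_\tau$ computes their classes as well.

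Several of our tools have close precedents. Divided differences were used to compute classes of symmetric orbit closures by Brion~\cite{Brion} and by Wyser and Yong~\cite{WY}. The ordering condition in Theorem~\ref{t:main-1} is the one that describes atoms of fixed-point-free involutions~\cite{CJW,HMP}, where the two blocks are interleaved. Our group differs only by a duality from the centralizer of a square-zero matrix, whose orbits are also indexed by oriented arcs~\cite{BR}. The functions $\tilde F_\tau$ are twisted relatives of the affine involution Stanley symmetric functions of Marberg and Zhang~\cite{MZ}.

\section{Background}

Fix $n\ge2$ and write $[m]=\{1,\dots,m\}$. Varieties are complex, and cohomology has rational coefficients. We use $u,v,w$ for permutations, $\tau,\rho$ for matchings, and $\lambda$ for strict partitions. The number of parts of $\lambda$ is $l(\lambda)$.

\subsection{Permutations and Schubert polynomials}

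Let $s_i=(i\ i{+}1)\in S_{2n}$, let $\ell$ be the length function, and let $\lessdot$ denote a cover in Bruhat order. The divided difference operators are $\partial_i=(1-s_i)/(x_i-x_{i+1})$. We need the following standard properties of the double Schubert polynomials $\fS_w(x;t)$; see~\cite{AF}. First, $\fS_e=1$, and $\partial_i\fS_w$ is $\fS_{ws_i}$ if $ws_i<w$ and $0$ otherwise. Second,
\begin{equation}\label{e:special}
\fS_w(t;t)=0\quad(w\ne e),\qquad \fS_w(0;t)=\fS_{w^{-1}}(-t).
\end{equation}
Third, modulo the differences $e_k(x)-e_k(t)$ of elementary symmetric polynomials, Monk's rule holds with all terms in $S_{2n}$:
\begin{equation}\label{e:monk}
(x_p-t_{w(p)})\fS_w=\sum_{\substack{q>p\\ w\lessdot w(p\,q)}}\fS_{w(p\,q)}-\sum_{\substack{q<p\\ w\lessdot w(p\,q)}}\fS_{w(p\,q)}.
\end{equation}

For $V$ of dimension $2n$, let $\Fl$ be the variety of complete flags $F_\bullet$ in $V$, and put $x_i=-c_1(F_i/F_{i-1})$. Then $H^*(\Fl)=\QQ[x]/(e_1,\dots,e_{2n})$. If $\pi_i$ is the projection forgetting $F_i$, then $\partial_i=\pi_i^*\pi_{i*}$. Only the constants in $H^*(\Fl)$ are killed by all of $\partial_1,\dots,\partial_{2n-1}$.

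\subsection{Matchings and electroid varieties}

A \emph{matching} is a partition of $[2n]$ into pairs, which we draw as \emph{chords} of a circle. Let $\cro(\tau)$ be the number of crossing pairs of chords, and let $\tau_0$ have the chords $\{a,a+n\}$. For integers $i<j\le i+2n$, let $\ch_\tau(i,j)$ be the number of chords with both ends among $i+1,\dots,j$ modulo $2n$.

Index the coordinates of $\CC^{2n}$ modulo $2n$, and set
\[
\Omega(\xi,\eta)=\sum_k\xi_k(\eta_{k+1}-\eta_{k-1}).
\]
The kernel of this skew form consists of the vectors with $\xi_k=\xi_{k+2}$ for all $k$. Let $\mX$ be the variety of $\Omega$--isotropic subspaces of dimension $n+1$. Up to signs of coordinates and passage to orthogonal complements, this is Lam's linear slice~\cite{BGKT,CGS}. Every $X\in\mX$ contains $\ker\Omega$ and satisfies $X=X^\perp$. The map $X\mapsto X/\ker\Omega$ identifies $\mX$ with $\LG(n-1,2n-2)$.

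Let $X(i,j)$ be the space of vectors in $X$ supported on the positions $i+1,\dots,j-1$. Two points lie in the same open positroid stratum exactly when all the numbers $\dim X(i,j)$ agree~\cite{KLS}. Lam~\cite{Lam18} showed that the strata meeting $\mX$ are in bijection with matchings. We label the intersections by
\[
X_\tau^\circ=\{X\in\mX:\ \dim X(i,j)=\ch_\tau(i,j)\text{ for all }i<j\le i+2n\}.
\]
Proposition~\ref{p:electroid} confirms that these sets partition $\mX$, so Lam's bijection shows that none is empty. The \emph{electroid variety} $X_\tau$ is the closure of $X_\tau^\circ$.

\subsection{Symmetric functions}

Let $\Gamma=\QQ[p_1,p_3,p_5,\dots]$, and define $q_r\in\Gamma$ by $\sum_r q_rt^r=\exp(2\sum_{k\text{ odd}}p_kt^k/k)$. The Schur $Q$--functions $Q_\lambda$ form a basis of $\Gamma$, and $P_\lambda=2^{-l(\lambda)}Q_\lambda$; see~\cite[III.8]{Mac}. Let $\OG$ be one connected component of the variety of maximal isotropic subspaces for a nondegenerate symmetric form on $\CC^{2n}$.

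\begin{thm}[Pragacz~\cite{Pra}]\label{t:pragacz}
For $\LG(n-1,2n-2)$ and for $\OG$, there is a ring homomorphism from $\Gamma$ to cohomology that sends $q_r$ to the $r$th Chern class of the dual tautological bundle. It kills $Q_\lambda$ when $\lambda_1\ge n$. When $\lambda_1\le n-1$, it sends $Q_\lambda$ to the Schubert class $\sigma_\lambda$ in the first case, and $P_\lambda$ to the Schubert class $\sigma'_\lambda$ in the second.
\end{thm}

Taking logarithms shows that for odd $k$ this map sends $p_k$ to half the $k$th power sum of the Chern roots.

The affine symmetric group $\tilde S_{2n}$ has Coxeter generators $s_i$ for $i\in\ZZ/2n$. An element is \emph{cyclically decreasing} if it has a reduced word with distinct letters in which $s_{i+1}$ precedes $s_i$ whenever both occur. In the \emph{affine Stanley symmetric function} $\tilde F_w$~\cite{Lam06}, the coefficient of the monomial with exponents $\mu$ counts the length-additive factorizations of $w$ into cyclically decreasing elements of lengths $\mu_1,\mu_2,\dots$. The definition gives the coproduct formula $\Delta\tilde F_w=\sum\tilde F_u\otimes\tilde F_v$, summed over length-additive factorizations $w=uv$.

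Index the variables $x_i$ modulo $2n$, and let
\[
R=\QQ[p_1,\dots,p_{2n-1},x_1,\dots,x_{2n}]/(e_1(x),\dots,e_{2n}(x)).
\]
The automorphism $s_i$ exchanges $x_i$ and $x_{i+1}$. It fixes every $p_k$ if $i\ne0$, while $s_0p_k=p_k+x_1^k-x_0^k$. The operators $\partial_i=(1-s_i)/(x_i-x_{i+1})$ are defined on the polynomial ring and descend to $R$.

\begin{thm}[Lee~\cite{Lee}; see also~\cite{LLS}]\label{t:lee}
There are homogeneous elements $\tilde\fS_w\in R$ of degree $\ell(w)$, for $w\in\tilde S_{2n}$, with the following properties. We have $\tilde\fS_e=1$. For all $i\in\ZZ/2n$, the element $\partial_i\tilde\fS_w$ is $\tilde\fS_{ws_i}$ if $ws_i<w$ and $0$ otherwise. Setting $x=0$ in $\tilde\fS_w$ gives $\tilde F_w$ with the $p_k$ for $k\ge2n$ set to zero.
\end{thm}

\section{Schubert calculus for electroid varieties}

\subsection{Atoms of oriented matchings}

An \emph{oriented matching} $z$ is a set of $n$ ordered pairs $(a,b)$, called \emph{arcs}, whose entries exhaust $[2n]$. We call $a$ an \emph{opener} and $b$ a \emph{closer}, and say that they are \emph{partners}. A matching is oriented by taking $a<b$ in every chord. The group $S_{2n}$ acts on oriented matchings by relabeling.

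Each ordering $(a_1,b_1),\dots,(a_n,b_n)$ of the arcs gives a \emph{word} for $z$, namely the permutation
\[
v=a_1\dots a_n\,|\,b_1\dots b_n
\]
in one-line notation. Let $\ell(z)$ be the least length of a word for $z$. The words of this length are the \emph{inverse atoms} of $z$, and $\mA(z)$ is the set of their inverses. The next result plays the role of~\cite[Thm.~1.1]{CH}.

\begin{thm}\label{t:atoms}
A word for $z$ is an inverse atom if and only if there are no $k<l$ with both $a_k>a_l$ and $b_k>b_l$. Moreover,
\[
\ell(z)=\#\{(a,b): a\text{ an opener},\ b\text{ a closer},\ a>b\}+\#\{(a,b),(a',b')\in z: a<a',\ b>b'\}.
\]
For a matching, $\ell(\tau)=\binom n2-\cro(\tau)$.
\end{thm}

\begin{proof}
The first term counts the inversions between the two blocks of any word. Now consider the inversions inside the blocks. A pair of arcs counted by the second term contributes exactly one. Any other pair contributes none if its smaller arc comes first, and two otherwise. Sorting the arcs by their openers makes all of the latter contributions zero. This proves the first two claims. For a matching, the two terms count the pairs of chords that lie side by side and the pairs that are nested.
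\end{proof}

\begin{exa}\label{x:running}
Let $\tau$ have chords $17,26,35,48$. The first three are nested and may be listed in any order, while $48$ must come last. The inverse atoms are
\[
1234|7658,\quad 1324|7568,\quad 2134|6758,\quad 2314|6578,\quad 3124|5768,\quad 3214|5678 .
\]
\end{exa}

Call $i\in[2n-1]$ a \emph{descent} of $z$ in either of the following cases:
\begin{enumerate}
\item $i$ is a closer and $i+1$ is an opener;
\item $i$ and $i+1$ are both openers or both closers, and the partner of $i$ exceeds the partner of $i+1$.
\end{enumerate}
By Theorem~\ref{t:atoms}, $\ell(s_iz)=\ell(z)-1$ if $i$ is a descent, and $\ell(s_iz)=\ell(z)+1$ otherwise. The only oriented matching without descents is $\tau_0$. If $\tau$ is a matching with descent $i$, then $s_i\tau$ is again a matching.

\begin{lem}\label{l:descent}
The set $\{w\in\mA(z):ws_i<w\}$ equals $\mA(s_iz)s_i$ if $i$ is a descent of $z$, and is empty otherwise.
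\end{lem}

\begin{proof}
The map $v\mapsto s_iv$ is a bijection from words for $z$ to words for $s_iz$, and it changes length by one. If $v$ is an inverse atom and $s_iv<v$, then $\ell(s_iz)<\ell(z)$, so $i$ is a descent and $s_iv$ is an inverse atom. Conversely, let $i$ be a descent and $v'$ an inverse atom of $s_iz$. Then $\ell(s_iv')\le\ell(z)$, so equality holds.
\end{proof}

Next we consider Bruhat covers that exchange entries of different blocks, as in the study of transpositions in~\cite{CH}. Let $\Phi(z)$ be the set of oriented matchings $(p\,q)z$ of length $\ell(z)+1$, where $p$ is an opener of $z$, $q$ is a closer of $z$, and $p<q$.

\begin{lem}\label{l:covers}
Consider the triples $(w,p,q)$ in which $w\in\mA(z)$, $p$ is an opener, $q$ is a closer, and $w\lessdot w(p\,q)$. The map $(w,p,q)\mapsto w(p\,q)$ is a bijection from these triples to $\bigsqcup_{z'\in\Phi(z)}\mA(z')$.
\end{lem}

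\begin{proof}
Let $v=w^{-1}$, with $p=a_k$ and $q=b_l$, and let $v'=(p\,q)v$. Since $p$ precedes $q$ in $v$, the cover condition says that $p<q$ and that no $a_j$ with $j>k$ and no $b_j$ with $j<l$ lies between $p$ and $q$ in value.

We claim that two positions in one block that are inverted in $v'$ are also inverted in $v$. Only positions holding $p$ or $q$ need to be checked. In the first block, $q>a_j$ with $j>k$ forces $p>a_j$, and $a_j>q$ with $j<k$ forces $a_j>p$. In the second block, $b_j>p$ with $j<l$ forces $b_j>q$, and $p>b_j$ with $j>l$ forces $q>b_j$. This proves the claim. By Theorem~\ref{t:atoms}, $v'$ is an inverse atom of $z'=(p\,q)z$, so $z'\in\Phi(z)$.

The openers of $z'$ determine $p$ and $q$, so the map is injective. Now let $v'$ be any inverse atom of $z'=(p\,q)z\in\Phi(z)$. The larger value $q$ precedes $p$ in $v'$, so $(p\,q)v'$ is a word for $z$ that is shorter than $v'$. Its length is at least $\ell(z)=\ell(v')-1$. It is therefore an inverse atom covered by $v'$.
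\end{proof}

\subsection{A family of orbit closures}\label{ss:family}

In this subsection $V$ has dimension $2n$ and carries a nondegenerate form $\langle\,,\rangle$, symmetric or skew. Let $K$ be a connected algebraic group of isometries that acts transitively on a projective variety $\mathcal G$ of $n$--dimensional isotropic subspaces. Write $\mW$ for the tautological bundle on $\mathcal G$.

Given $W\in\mathcal G$ and $F\in\Fl$, a basis $f_1,\dots,f_{2n}$ of $V$ is \emph{adapted of type $z$} if
\begin{itemize}
\item $F_j=\spn(f_1,\dots,f_j)$ for all $j$;
\item $W$ is spanned by the $f_b$ with $b$ a closer;
\item for an opener $a$ and a closer $b$, the value $\langle f_a,f_b\rangle$ is $1$ if $(a,b)\in z$ and $0$ otherwise.
\end{itemize}

\begin{lem}\label{l:type}
Every pair $(W,F)$ has an adapted basis. Its type $z$ is determined by
\begin{equation}\label{e:rank}
\dim(W\cap F_j\cap F_i^\perp)=\#\{(a,b)\in z:\ a>i,\ b\le j\}\qquad(0\le i,j\le 2n).
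\end{equation}
\end{lem}

\begin{proof}
Choose a basis that satisfies the first two conditions for some set of closers. As $W=W^\perp$, the matrix $(\langle f_a,f_b\rangle)$ is invertible. We may rescale the vectors, add earlier opener vectors to later ones, and add earlier closer vectors to later ones. By the Bruhat decomposition, these operations bring the matrix to a permutation matrix. In the resulting basis, $W\cap F_j$ is spanned by the $f_b$ with $b\le j$, and $W\cap F_i^\perp$ is spanned by the $f_b$ whose partner exceeds $i$.
\end{proof}

Let $H_W$ be the group of $g\in GL(V)$ with $gW=W$ and $\langle gf,gf'\rangle=\langle f,f'\rangle$ for all $f\in V$ and $f'\in W$. It is an extension of $GL(W)$ by $\operatorname{Hom}(V/W,W)$, so it is connected. Its two diagonal blocks act on the dual spaces $W$ and $V/W$. Every type occurs for each $W$, and a map between adapted bases of the same type lies in $H_W$. Hence the flags $F$ for which $(W,F)$ has type $z$ form one $H_W$--orbit.

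Let $\mY_z^\circ\subseteq\mathcal G\times\Fl$ be the set of pairs of type $z$, and let $\mY_z$ be its closure. The set $\mY_z^\circ$ is locally closed by~\eqref{e:rank}. It is irreducible, being the image of $K\times H_W$.

\begin{lem}\label{l:pencil}
The variety $\mY_z$ has codimension $\ell(z)$. The class $\partial_i[\mY_z]$ is $[\mY_{s_iz}]$ if $i$ is a descent of $z$, and $0$ otherwise.
\end{lem}

\begin{proof}
Let $i$ be a descent of $z$, and let $f$ be an adapted basis for a pair of type $z$. The other points of its $\pi_i$--fiber are obtained by replacing $f_i,f_{i+1}$ with
\[
f_i'=f_{i+1}+cf_i,\qquad f'_{i+1}=f_i\qquad(c\in\CC).
\]
In case~(1) we have $f_i\in W=W^\perp$, so the new basis is adapted of type $s_iz$. In case~(2), let $j>k$ be the partners of $i$ and $i+1$. Replacing $f_j$ with $f_j-cf_k$ changes neither the flag nor $W$, and gives an adapted basis of type $s_iz$. Conversely, exchanging the $i$th and $(i+1)$st vectors of an adapted basis of type $s_iz$ gives a point of type $z$ in the same fiber.

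Thus $\mY_z^\circ\cup\mY_{s_iz}^\circ$ is a union of fibers, each containing exactly one point of $\mY^\circ_z$. So $\pi_i$ is birational from $\mY_z$ to its image, and $\mY_{s_iz}$ is the preimage of that image. This gives $\partial_i[\mY_z]=[\mY_{s_iz}]$ and $\partial_i[\mY_{s_iz}]=0$, which together cover both cases. It also gives $\dim\mY_z=\dim\mY_{\tau_0}-\ell(z)$ by induction. There are finitely many types, so $\mY_{\tau_0}=\mathcal G\times\Fl$.
\end{proof}

Let $\mathcal G'\to\mathcal G$ be the bundle of complete flags in $\mW$. Pullback is injective on cohomology, and we omit it from the notation. A Hermitian metric on $V$ splits $\mW$ over $\mathcal G'$ into line bundles $L_1,\dots,L_n$. Put $y_a=-c_1(L_a)$ and
\[
t=(-y_1,\dots,-y_n,y_1,\dots,y_n).
\]
The form identifies the Hermitian complement of $\mW$ with $\mW^*=\bigoplus L_a^*$. The partial sums of $L_1^*,\dots,L_n^*,L_1,\dots,L_n$ then form a flag of type $\tau_0$. This defines a continuous section $\iota:\mathcal G'\to\mathcal G'\times\Fl$ with $\iota^*x=t$. In particular $e_k(t)=0$ for all $k>0$.

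\begin{prop}\label{p:unique}
Let $z$ range over all oriented matchings, or over all matchings. Suppose that classes $G_z\in H^*(\mathcal G'\times\Fl)$ satisfy:
\begin{enumerate}
\item[(a)] $G_{\tau_0}=1$, and $\iota^*G_z=0$ for $z\ne\tau_0$;
\item[(b)] for $i\in[2n-1]$, the class $\partial_iG_z$ is $G_{s_iz}$ if $i$ is a descent of $z$, and $0$ otherwise.
\end{enumerate}
Then $G_z=[\mY_z]$.
\end{prop}

\begin{proof}
The set $\mY^\circ_{\tau_0}$ is dense and locally closed, hence open. It is therefore disjoint from $\mY_z$ for $z\neq\tau_0$, so the classes $[\mY_z]$ satisfy~(a). They satisfy~(b) by Lemma~\ref{l:pencil}. By induction on $\ell(z)$, the difference $G_z-[\mY_z]$ is killed by every $\partial_i$. It thus lies in $H^*(\mathcal G')\otimes1$, on which $\iota^*$ is injective. By~(a) it is zero.
\end{proof}

For a fixed flag $F$, let $Z_z\subseteq\mathcal G$ be the closure of the set of $W$ for which $(W,F)$ has type $z$.

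\begin{lem}\label{l:fiber}
Suppose that $\dim K=\dim\Fl$ and that $F$ has finite stabilizer in $K$. Then $Z_z$ is empty or of pure codimension $\ell(z)$, and $[Z_z]$ is obtained from $[\mY_z]$ by setting $x=0$. If the stabilizer is trivial and $Z_z$ is nonempty, then $Z_z$ is irreducible.
\end{lem}

\begin{proof}
The map $K\times\mathcal G\to\mathcal G\times\Fl$ given by $(g,W)\mapsto(gW,gF)$ is \'etale, and it is an open immersion if the stabilizer is trivial. Isometries preserve types, so the preimage of $\mY_z$ is the reduced scheme $K\times Z_z$. Hence $[\mY_z]$ pulls back to $[K\times Z_z]$. Now restrict to $\{1\}\times\mathcal G$, where the classes $x_i$ vanish.
\end{proof}

\subsection{From orbits to electroid varieties}

Let $V$ have basis $\beta_1,\dots,\beta_{2n}$. Give it the symplectic form for which the planes $\spn(\beta_{2k-1},\beta_{2k})$ are mutually orthogonal and $\langle\beta_{2k},\beta_{2k-1}\rangle=1$. Put
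\[
F_j=\spn(\beta_1,\dots,\beta_j),\qquad \one=\beta_2+\beta_4+\dots+\beta_{2n}.
\]
Let $K$ be the stabilizer of the vector $\one$ in $Sp(V)$, and let $\mathcal G$ be the variety of Lagrangian subspaces that contain $\one$. The group $K$ is connected and maps onto $Sp(\one^\perp/\one)$, so it acts transitively on $\mathcal G$.

\begin{prop}\label{p:electroid}
These data satisfy the hypotheses of Lemma~\ref{l:fiber}, with trivial stabilizer. There is an isomorphism $\mX\cong\mathcal G$ under which $X_\tau=Z_\tau$ for every matching $\tau$ and $\mS=\mW/\CC\one$. If $z$ is not a matching, then $Z_z$ is empty.
\end{prop}

\begin{proof}
We have $\dim K=n(2n+1)-2n=\dim\Fl$. An element of $K$ that fixes $F$ preserves the plane $F_{2k}\cap F_{2k-2}^\perp$ and the line $\CC\beta_{2k-1}$ in it. It fixes the component $\beta_{2k}$ of $\one$, and so it fixes $\beta_{2k-1}$ as well. Hence the stabilizer is trivial.

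Define $\phi:\CC^{2n}\to V$ by
\[
\phi(\xi)=\sum_{k=1}^n\bigl((\xi_{2k}-\xi_{2k-2})\beta_{2k-1}+\xi_{2k-1}\beta_{2k}\bigr).
\]
In electrical terms, the coordinates of $\phi(\xi)$ are the boundary currents and voltages. One has $\langle\phi\xi,\phi\eta\rangle=\Omega(\xi,\eta)$. The map $\phi$ sends $\ker\Omega$ onto $\CC\one$, and its kernel is a line in $\ker\Omega$. It restricts to an isomorphism from the hyperplane $\{\xi_0=0\}$ to $\one^\perp$. So $X\mapsto W=\phi(X)$ is an isomorphism $\mX\to\mathcal G$, and $\phi$ identifies $X\cap\{\xi_0=0\}$ with $W$.

Suppose $\xi_0=0$. Then $\phi(\xi)\in F_j$ if and only if $\xi_j=\dots=\xi_{2n-1}=0$, and $\phi(\xi)\in F_i^\perp$ if and only if $\xi_1=\dots=\xi_i=0$. Therefore
\[
W\cap F_j\cap F_i^\perp\cong X(i,j)\qquad(0\le i<j\le2n).
\]
Since $X(a-1,a)=0$, equation~\eqref{e:rank} shows that the type of $(W,F)$ has no arc $(a,b)$ with $b\le a$. It is thus a matching $\tau$, and $\dim X(i,j)=\ch_\tau(i,j)$ for $0\le i<j\le 2n$.

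It remains to treat the intervals that wrap around. For $j=i+2n$ both sides equal $n$. For $0<j-i<2n$, let $U$ be the span of the coordinate vectors in positions $i+1,\dots,j-1$. A vector lies in $U^\perp$ exactly when it agrees with an element of $\ker\Omega$ on the positions $i,\dots,j$. Hence
\[
(X+U)^\perp=X\cap U^\perp=\ker\Omega\oplus X(j,i+2n).
\]
The left side has dimension $2n+2-\dim(X+U)$, which gives
\[
\dim X(j,i+2n)=n-(j-i)+\dim X(i,j).
\]
The numbers $\ch_\tau$ satisfy the same identity. Every proper cyclic interval of $[2n]$ or its complement is an ordinary interval, so $X\in X_\tau^\circ$. Conversely, the numbers $\dim X(i,j)$ determine $\tau$.
\end{proof}

In particular $X_\tau$ is irreducible of dimension $\cro(\tau)$. Also, $y_1,\dots,y_n$ are the Chern roots of $\mS^*\oplus\CC$, so
\begin{equation}\label{e:chern}
y_1+\dots+y_n=\sigma_1,\qquad y_1\cdots y_n=0.
\end{equation}

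\subsection{The block formula and Monk's rule}

We can now compute the classes.

\begin{thm}\label{t:block}
For every oriented matching $z$ we have $[\mY_z]=\sum_{w\in\mA(z)}\fS_w(x;t)$. For every matching $\tau$,
\[
[X_\tau]=\sum_{w\in\mA(\tau)}\fS_{w^{-1}}(y_1,\dots,y_n,-y_1,\dots,-y_n).
\]
\end{thm}

\begin{proof}
The sums $\sum_{w\in\mA(z)}\fS_w(x;t)$ satisfy condition~(a) of Proposition~\ref{p:unique} by~\eqref{e:special}, and condition~(b) by Lemma~\ref{l:descent}. This proves the first formula. Set $x=0$ and apply Lemma~\ref{l:fiber}, Proposition~\ref{p:electroid} and~\eqref{e:special} to obtain the second.
\end{proof}

Together with Theorem~\ref{t:atoms}, this is Theorem~\ref{t:main-1}.

\begin{exa}\label{x:line}
Let $n=3$ and let $\tau$ have chords $12,35,46$. The only inverse atom is $134|256$, so $[X_\tau]=e_2(y_1,y_2,y_3)=\sigma_2$. Thus $X_\tau$ is a line in the quadric threefold $\LG(2,4)$.
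\end{exa}

\begin{thm}\label{t:monk}
With $\tau\to\rho$ as in Theorem~\ref{t:main-3}, we have $\sigma_1\cdot[X_\tau]=\sum_{\tau\to\rho}[X_\rho]$. The degree of $X_\tau$ in the Pl\"ucker embedding is the number of chains $\tau\to\cdots\to\rho$ with $\rho$ noncrossing.
\end{thm}

\begin{proof}
Let $O$ be the set of openers of $\tau$, and let $w\in\mA(\tau)$. Then $w(O)=[n]$, so $\sum_{p\in O}t_{w(p)}=-\sigma_1$. Sum~\eqref{e:monk} over $p\in O$. The terms with $p,q\in O$ cancel in pairs. No term has $q\notin O$ and $q<p$, since in that case $w(q)>w(p)$. Now sum over $w$ and apply Lemma~\ref{l:covers} and Theorem~\ref{t:block} to get
\[
\Bigl(\sigma_1+\sum_{p\in O}x_p\Bigr)[\mY_\tau]=\sum_{z\in\Phi(\tau)}[\mY_z].
\]
When we set $x=0$, the terms in which $z$ is not a matching vanish by Proposition~\ref{p:electroid}.

Consider $z=(p\,q)\tau\in\Phi(\tau)$. If $p$ and $q$ are partners, then $z$ is not a matching. Otherwise $z$ replaces arcs $(p,p')$ and $(q',q)$ with $(q,p')$ and $(q',p)$. This is a matching exactly when $q'<p<q<p'$, that is, when $\tau\to z$. This proves the first claim. The second follows by iteration, since $\sigma_1$ is the hyperplane class and $X_\rho$ is a single point for noncrossing $\rho$.
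\end{proof}

\begin{exa}\label{x:degree}
The matching of Example~\ref{x:running} has arrows to
\[
\{17,26,34,58\},\qquad\{17,24,35,68\},\qquad\{14,26,35,78\}.
\]
Each of these starts two chains that end at a noncrossing matching. So $X_\tau$ is a threefold of degree $6$.
\end{exa}

\subsection{Affine atoms}

We now forget orientations and let $\tilde S_{2n}$ act on matchings, with $s_0$ exchanging $1$ and $2n$. Each $s_i$ changes $\cro(\tau)$ by at most one, so $w\tau=\tau_0$ implies $\ell(w)\ge\ell(\tau)$. Define
\[
\tilde\mA(\tau)=\{w\in\tilde S_{2n}:\ w\tau=\tau_0,\ \ell(w)=\ell(\tau)\},\qquad
\tilde G_\tau=\sum_{w\in\tilde\mA(\tau)}\tilde\fS_w\in R.
\]
The set $\tilde\mA(\tau)$ contains $\mA(\tau)$, so it consists of the shortest elements carrying $\tau$ to $\tau_0$. Setting $x=0$ in $\tilde G_\tau$ gives the function $\bar F_\tau$ of the introduction. The proof of Lemma~\ref{l:descent} applies to affine atoms. With Theorem~\ref{t:lee} it gives, for all $i\in\ZZ/2n$,
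\begin{equation}\label{e:affine}
\partial_i\tilde G_\tau=\begin{cases}\tilde G_{s_i\tau}&\text{if }\ell(s_i\tau)<\ell(\tau),\\0&\text{otherwise.}\end{cases}
\end{equation}
For $i\ne0$, the first case occurs exactly when $i$ is a descent of $\tau$.

To use Proposition~\ref{p:unique} we must verify condition~(a), which is no longer automatic. Let $J\subset R$ be the ideal generated by
\[
x_a+x_{a+n}\quad(a\in[n]),\qquad x_1\cdots x_n,\qquad 2p_k+x_1^k+\dots+x_n^k\quad(k<2n\text{ odd}).
\]
Eliminating $x_{n+1},\dots,x_{2n}$ and the odd $p_k$ gives
\[
R/J=C[p_2,p_4,\dots,p_{2n-2}],
\]
where $C$ is the coinvariant algebra of the Weyl group of type $D_n$ in $x_1,\dots,x_n$. Put $r_i=s_is_{i+n}$ for $0\le i<n$.

\begin{lem}\label{l:invariants}
Each $r_i$ preserves $J$. The only elements of $R/J$ fixed by all the $r_i$ are the constants.
\end{lem}

\begin{proof}
Each $r_i$ permutes the generators $x_a+x_{a+n}$, and for $i\neq0$ it fixes the others. Modulo the first family of generators, $r_0$ sends $x_1\mapsto-x_n$ and $x_n\map to-x_1$ and fixes $x_2,\dots,x_{n-1}$, so it fixes $x_1\cdots x_n$. It changes $2p_k+x_1^k+\dots+x_n^k$ by
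\[
(x_1^k+x_{n+1}^k)-(x_0^k+x_n^k),
\]
which lies in $J$ for odd $k$. So $J$ is preserved, and the $r_i$ act on $C$ as generators of the Weyl group of type $D_n$.

For even $k$ with $2\le k\le2n-2$, put $\delta_k=x_1^k-x_n^k\in C$. We claim that $\delta_k\ne0$. Otherwise all the $x_a^k$ would be equal by symmetry, and they would vanish because their sum does. But $C$ is the cohomology of the flag variety of $SO_{2n}$, where $x_1$ is, up to sign, the pullback of the hyperplane class of a quadric of dimension $2n-2$. Hence $x_1^{2n-2}\ne0$, which proves the claim. The $\delta_k$ have distinct degrees, so they are linearly independent.

The transposition of $x_1$ and $x_n$ is a product of the $r_i$ with $i\neq0$. Let $g$ be its composite with $r_0$. Then $g$ negates $x_1$ and $x_n$ and sends $p_k$ to $p_k+\delta_k$. So $g^2$ acts trivially on $C$ and sends $p_k$ to $p_k+2\delta_k$.

Let $f\ne 0$ be invariant. Regard it as a polynomial over $C$ with every $p_k$ in degree one, and let $f_d$ be its component of top degree $d$. The coefficients of $f_d$ are Weyl group invariants in $C$, so they are rational numbers. The component of $g^2f-f$ in degree $d-1$ is
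\[
2\sum_k\delta_k\,\frac{\partial f_d}{\partial p_k}.
\]
It vanishes, so every $\partial f_d/\partial p_k$ vanishes. Therefore $d=0$ and $f\in\QQ$.
\end{proof}

\begin{lem}\label{l:vanish}
If $\tau\ne\tau_0$, then $\tilde G_\tau\in J$.
\end{lem}

\begin{proof}
We use induction on $\ell(\tau)$. Put $\alpha_i=x_i-x_{i+1}$, so that $s_i=1-\alpha_i\partial_i$ and
\[
r_i\tilde G_\tau=\tilde G_\tau-\alpha_i\partial_i\tilde G_\tau-\alpha_{i+n}\partial_{i+n}\tilde G_\tau+\alpha_i\alpha_{i+n}\partial_i\partial_{i+n}\tilde G_\tau .
\]
By~\eqref{e:affine} and induction, $\partial_i\tilde G_\tau$ is congruent modulo $J$ to $1$ if $\tau=s_i\tau_0$, and to $0$ otherwise. The same holds with $i+n$ in place of $i$. Since $s_i\tau_0=s_{i+n}\tau_0$ and $\alpha_i+\alpha_{i+n}\in J$, the two middle terms cancel modulo $J$. The last term is zero or a multiple of $\tilde G_{r_i\tau}$ with $\ell(r_i\tau)<\ell(\tau)$. As $r_i$ fixes $\tau_0$, we have $r_i\tau\ne\tau_0$, so this term lies in $J$ by induction.

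Thus the image of $\tilde G_\tau$ in $R/J$ is fixed by every $r_i$. It is homogeneous of positive degree, so it is zero by Lemma~\ref{l:invariants}.
\end{proof}

We are ready for the analogue of the theorem of Knutson, Lam and Speyer.

\begin{thm}\label{t:affine}
For every matching $\tau$ we have $\bar F_\tau\in\Gamma$. If $\bar F_\tau=\sum_\lambda a_\lambda(\tau)Q_\lambda$, then
\[
[X_\tau]=\sum_{\lambda_1\le n-1}a_\lambda(\tau)\,\sigma_\lambda .
\]
\end{thm}

\begin{proof}
View $\bar F_\tau$ as a polynomial function of $p=(p_1,\dots,p_{2n-1})$, and define $\bar F_v$ from $\tilde F_v$ in the same way. Suppose that $w=uv\in\tilde\mA(\tau)$ is length-additive, and put $\rho=v\tau$. Then $\ell(u)\ge\ell(\rho)$ and $\ell(v)\ge\ell(\tau)-\ell(\rho)$, so both are equalities. Conversely, any $u\in\tilde\mA(\rho)$ and any such $v$ give a length-additive product in $\tilde\mA(\tau)$. Power sums are primitive, so the coproduct formula gives
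\[
\bar F_\tau(p+p')=\sum_{\substack{v\tau=\rho\\ \ell(\rho)+\ell(v)=\ell(\tau)}}\bar F_\rho(p)\,\bar F_v(p').
\]
Take $p$ with all odd coordinates zero. Setting $x=0$ in Lemma~\ref{l:vanish} shows that $\bar F_\rho(p)=0$ for $\rho\ne\tau_0$. Hence $\bar F_\tau(p+p')=\bar F_\tau(p')$ for all $p'$. So $\bar F_\tau$ does not involve the even power sums, that is, $\bar F_\tau\in\Gamma$.

Define a ring homomorphism $\Theta:R\to H^*(\mathcal G'\times\Fl)$ by
\[
\Theta(x_i)=x_i,\qquad \Theta(p_k)=\begin{cases}\frac12(y_1^k+\dots+y_n^k)&k\text{ odd},\\0&k\text{ even}.\end{cases}
\]
It commutes with $\partial_i$ for $i\ne0$. Since $\iota^*x=t$ and $y_1\cdots y_n=0$, the composite $\iota^*\Theta$ kills $J$. By Lemma~\ref{l:vanish} and~\eqref{e:affine}, the classes $\Theta(\tilde G_\tau)$ satisfy the hypotheses of Proposition~\ref{p:unique}. So $\Theta(\tilde G_\tau)=[\mY_\tau]$. Setting $x=0$ gives $[X_\tau]=\Theta(\bar F_\tau)$. On the odd power sums $\Theta$ agrees with the map of Theorem~\ref{t:pragacz}, which completes the proof.
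\end{proof}

Let $N_\tau(\mu)$ be the number of length-additive factorizations of elements of $\tilde\mA(\tau)$ into cyclically decreasing elements of lengths $\mu_1,\mu_2,\dots$. Recall that $Q_\lambda$ is the Pfaffian of the matrix with entries $Q_{\lambda_i,\lambda_j}$ for $i<j$, where a zero part is appended to $\lambda$ if $l(\lambda)$ is odd and
\[
Q_{r,s}=q_rq_s+2\sum_{k=1}^s(-1)^kq_{r+k}q_{s-k}.
\]

\begin{cor}\label{c:pfaffian}
Let $\lambda_1\le n-1$, and expand this Pfaffian as $\sum_\mu c_\mu q_{\mu_1}q_{\mu_2}\cdots$. Then the coefficient of $\sigma_\lambda$ in $[X_\tau]$ is
\[
2^{-l(\lambda)}\sum_\mu c_\mu N_\tau(\mu).
\]
In particular, this number is a nonnegative integer.
\end{cor}

\begin{proof}
Give $\Gamma$ the scalar product in which the $P$--functions and $Q$--functions are dual bases. Pairing with $q_{\mu_1}q_{\mu_2}\cdots$ extracts the coefficient of the monomial symmetric function $m_\mu$~\cite[III.4 and III.8]{Mac}. Every $\mu$ in the Pfaffian has parts less than $2n$. Multiples of $p_k$ with $k\ge 2n$ contain no such $m_\mu$, so the coefficient of $m_\mu$ in $\bar F_\tau$ is $N_\tau(\mu)$. Now pair $\bar F_\tau$ with $P_\lambda$. Finally, the class of a subvariety is a nonnegative integer combination of Schubert classes.
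\end{proof}

\begin{exa}
For the matching of Example~\ref{x:line}, we have $\tilde\mA(\tau)=\{s_5s_0,\,s_0s_2,\,s_3s_2\}$. So $\tilde F_\tau=e_2+h_1^2+h_2=Q_2$, in agreement with the block formula.

For the matching with chords $12,34,56$, the affine atoms are $s_0s_2s_4$, $s_1s_0s_2$, $s_3s_2s_4$ and $s_5s_4s_0$. Here
\[
\tilde F_\tau=m_3+6m_{21}+12m_{111}=Q_{21}+\tfrac12Q_3,
\]
and $[X_\tau]=\sigma_{21}$ is the class of a point. The coefficients with $\lambda_1\geq n$ therefore need not be integers.

For Example~\ref{x:running} we find $\tilde F_\tau=Q_3+Q_{21}$, so $[X_\tau]=\sigma_3+\sigma_{21}$ in $\LG(3,6)$. These Schubert classes have degrees $2$ and $4$, which matches Example~\ref{x:degree}.
\end{exa}

\subsection{The orthogonal Grassmannian}

Give $V=\CC^{2n}$ the symmetric form $\sum_k(-1)^k\xi_k\eta_k$, and take $\OG$ to be the component studied in~\cite{HW,GP}. Let $F$ be the coordinate flag. For a matching $\tau$, let $O_\tau$ be the closure of the set of $W\in\OG$ with
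\[
\dim(W\cap F_j\cap F_i^\perp)=\ch_\tau(i,j)\qquad(0\le i<j\le 2n).
\]
Here $F_j\cap F_i^\perp$ is the coordinate subspace on the positions $i+1,\dots,j$. Since $W=W^\perp$, these numbers determine the corresponding ones for all cyclic intervals. So the $O_\tau$ are the closures of the intersections of $\OG$ with the open positroid strata. They may be reducible.

\begin{thm}\label{t:ising}
For every matching $\tau$,
\[
[O_\tau]=\sum_{\lambda_1\le n-1}2^{l(\lambda)}a_\lambda(\tau)\,\sigma'_\lambda .
\]
The Pl\"ucker degree of $O_\tau$ is $2^{n-1}$ times the degree of $X_\tau$.
\end{thm}

\begin{proof}
Apply Section~\ref{ss:family} with $\mathcal G=\OG$ and $K=SO(V)$. We have $\dim K=\dim\Fl$, and the stabilizer of $F$ consists of diagonal sign matrices. No coordinate line is isotropic, so~\eqref{e:rank} shows that every pair $(W,F)$ has a matching as its type. Hence $Z_\tau=O_\tau$. Also $y_1\cdots y_n=0$, as this is the image of $q_n$ in Theorem~\ref{t:pragacz}. The second paragraph of the proof of Theorem~\ref{t:affine} now applies unchanged, and shows that $[O_\tau]$ is the image of $\bar F_\tau$. This gives the expansion.

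By Theorem~\ref{t:pragacz}, the assignment $\sigma_\lambda\mapsto2^{l(\lambda)}\sigma'_\lambda$ is a ring isomorphism. It takes $[X_\tau]$ to $[O_\tau]$, the hyperplane class to the Pl\"ucker class, and the class of a point to the class of $2^{n-1}$ points. The claim about degrees follows.
\end{proof}

\section{Future directions}

We close with two problems that our methods leave open.

\subsection{A positive rule}

The nonnegativity in Corollary~\ref{c:pfaffian} comes from geometry. For positroid varieties that are defined by ordinary intervals alone, Knutson~\cite{Knu} found a positive rule by a sequence of degenerations. The proof of Proposition~\ref{p:electroid} shows that every electroid variety is defined by ordinary intervals alone.

\begin{question}
Is there a cancellation-free rule for $a_\lambda(\tau)$ when $\lambda_1\le n-1$?
\end{question}

\subsection{The remaining coefficients}

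Theorem~\ref{t:affine} assigns no meaning to $a_\lambda(\tau)$ when $\lambda_1\ge n$, although these numbers can be nonzero.

\begin{question}
Do these coefficients describe the class of a variety in a larger isotropic Grassmannian? What are their signs?
\end{question}

\end{document}
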